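\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\biex}{biex}
\DeclareMathOperator{\sa}{sa}

\title[Tur\'an problems for graph associahedra]{Tur\'an problems for graph associahedra and their toric manifolds}
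\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among connected $K_{r+1}$-free graphs on $n$ vertices, the Tur\'an graph $T_r(n)$ maximizes every entry of the $\gamma$-, $h$- and $f$-vectors of the graph associahedron.
It also maximizes every integral homology group of the associated real toric manifold, in the sense of direct summands.
For large $n$ the same holds when any $(r+1)$-chromatic graph with a critical edge is forbidden, and it holds up to a factor $1+o(1)$, uniformly in the degree, for an arbitrary $(r+1)$-chromatic graph.
For the rational Betti numbers, which are the graph $a$-numbers, we find the order of the error term in every degree.
We also solve the bipartite problem asymptotically: if the forbidden graph embeds in some $K_{s,t}$ with $s\geq2$ least, then in every degree above $s$ the maximum is $s-1+o(1)$ times the value for the star.
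\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work with finite simple graphs.
The symbols $V(G)$, $e(G)$, $\delta(G)$ and $\chi(G)$ stand for the vertex set, the number of edges, the minimum degree and the chromatic number of $G$, and $G[S]$ stands for an induced subgraph.
A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$, and $\ex(n,H)$ is the largest number of edges in such a graph on $n$ vertices.
An edge is \emph{critical} if deleting it lowers the chromatic number.

Let $T_r(n)$ be the complete $r$-partite graph on $n$ vertices with parts as equal as possible.
Tur\'an~\cite{Turan} proved that it is the only $K_{r+1}$-free graph on $n$ vertices with $\ex(n,K_{r+1})$ edges.
If $\chi(H)=r+1\geq3$, then $\ex(n,H)=e(T_r(n))+o(n^2)$ by the Erd\H{o}s--Stone theorem~\cite{ErdosStone}.
Simonovits~\cite{Simonovits} showed that the error term vanishes for large $n$ when $H$ has a critical edge.
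For most bipartite $H$, even the order of magnitude of $\ex(n,H)$ is unknown.

We consider these problems for the face numbers and the homology of the spaces attached to a graph.
The \emph{graph associahedron} $P(G)$ is the Minkowski sum of the coordinate simplices in $\R^{V(G)}$ spanned by the vertex sets of the connected induced subgraphs of $G$; see~\cite{CarrDevadoss,Postnikov}.
It is a simple polytope, of dimension $d=n-1$ when $G$ is connected and has $n$ vertices.
Its vertices correspond to the elimination trees of $G$.
Let $f_i(G)$ be the number of its $i$-dimensional faces, and define $h_i(G)$ and $\gamma_i(G)$ by
$$
\sum_i f_i(G)(q-1)^i=\sum_i h_i(G)q^i=\sum_i\gamma_i(G)q^i(1+q)^{d-2i}.
$$
An inequality between $\gamma$-vectors implies the same inequality between $h$-vectors and between $f$-vectors.
Buchstaber and Volodin~\cite{BV} proved that the $\gamma$-vector of a connected graph lies between those of the path and the complete graph.
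They also proved that the star maximizes it among trees, as predicted by Postnikov, Reiner and Williams~\cite{PRW}; see also~\cite{Aisbett}.
Dossou-Olory~\cite{Dossou} showed that $T_r(n)$ has the most connected induced subgraphs, and hence the most facets, among the graphs of chromatic number $r$.

The polytope $P(G)$ determines a complex toric manifold, with real locus $M(G)$.
The number $h_i(G)$ is the $2i$th Betti number of the former and the $i$th mod $2$ Betti number of the latter~\cite{DJ}.
To describe the rational homology of $M(G)$, Choi and Park~\cite{ChoiPark} defined an integer $\sa(G)$.
It is $1$ for the graph without vertices, and $0$ if some component of $G$ has odd order.
In all other cases it is determined by $\sum_{S\subseteq V(G)}\sa(G[S])=0$.
With $a(G)=|\sa(G)|$, they proved that the \emph{$i$th $a$-number}
$$
a_i(G)=\sum_{S\subseteq V(G),\ |S|=2i}a(G[S])
$$
is the $i$th rational Betti number of $M(G)$.
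By their work and that of Cai and Choi~\cite{CaiChoi} (see also~\cite{ParkPark}), all torsion has order two, so that
$$
H_i(M(G);\Z)\cong\Z^{a_i(G)}\oplus(\Z/2)^{\theta_i(G)}
$$
for some integers $\theta_i(G)\geq0$.

Note that $a_1(G)=e(G)$.
Choi and Yoon~\cite{CYTuran} recently proved that $T_r(n)$ maximizes each $a_i$ among $K_{r+1}$-free graphs.
Writing $\ex_i(n,H)$ for the maximum of $a_i$ over the $H$-free graphs on $n$ vertices, they deduced that
\begin{equation}\label{eq:CY}
\ex_i(n,H)=a_i(T_{\chi(H)-1}(n))+o(n^{2i})\qquad\text{for fixed }i.
\end{equation}
These results say nothing about the face numbers or the torsion.
Formula~\eqref{eq:CY} does not reach the degrees near $n/2$, where almost all of the rational homology of the Tur\'an graphs lies, and it gives no main term when $H$ is bipartite.
We address each of these points.

Call $\gamma_i$, $h_i$, $f_i$, $a_i$ and $\theta_i$, for $i\geq0$, the \emph{basic invariants}.
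For graphs on $n$ vertices, call the following ones \emph{strict}:
$$
\gamma_i\ \ (1\leq i\leq\tfrac{n-1}2),\quad
h_i\ \ (1\leq i\leq n-2),\quad
f_i\ \ (0\leq i\leq n-2),\quad
a_i\ \ (1\leq i\leq\tfrac n2).
$$

\begin{theorem}\label{thm:turan}
Let $r\geq2$, and let $G$ be a connected $K_{r+1}$-free graph on $n$ vertices.
Then
$$
\Phi(G)\leq\Phi(T_r(n))\qquad\text{for every basic invariant }\Phi.
$$
If $\Phi$ is strict, then equality forces $G\cong T_r(n)$.
\end{theorem}

Thus $P(T_r(n))$ has the largest $\gamma$-vector and the most faces of each dimension, and $H_i(M(G);\Z)$ is isomorphic to a direct summand of $H_i(M(T_r(n));\Z)$ for every $i$.
The case $\Phi=a_i$ is the theorem of Choi and Yoon, for which we obtain a different proof.

The next theorem extends the theorems of Erd\H{o}s--Stone and of Simonovits to all basic invariants.
Its thresholds do not depend on the invariant, so the degree may grow with $n$.

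\begin{theorem}\label{thm:ESS}
Let $\chi(H)=r+1\geq3$, let $G$ be a connected $H$-free graph on $n$ vertices, and let $\Phi$ be a basic invariant.
\begin{enumerate}
\item\label{ESS1} If $\varepsilon>0$ and $n\geq n_0(H,\varepsilon)$, then $\Phi(G)\leq(1+\varepsilon)\Phi(T_r(n))$.
\item\label{ESS2} If $H$ has a critical edge and $n\geq n_0(H)$, then $\Phi(G)\leq\Phi(T_r(n))$. For strict $\Phi$, equality forces $G\cong T_r(n)$.
\end{enumerate}
For $\Phi=a_i$, both statements also hold for disconnected $G$.
\end{theorem}

For example, an $H$-free graph has at most $\bigl((r-1)(e^{1/r}-1)+o(1)\bigr)n!$ elimination trees if it is connected, and the constant is sharp; see Example~\ref{ex:vertices}.
For the $a$-numbers, the relative error has the same order in every degree as in the classical problem.

\begin{theorem}\label{thm:error}
Let $\chi(H)=r+1\geq3$.
There are $c,c',n_0>0$, depending only on $H$, such that for $n\geq n_0$ and $1\leq i\leq n/2$,
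$$
c\,\frac{\ex(n,H)-e(T_r(n))}{n^2}
\leq\frac{\ex_i(n,H)-a_i(T_r(n))}{a_i(K_n)}
\leq c'\,\frac{\ex(n,H)-e(T_r(n))}{n^2}.
$$
\end{theorem}

Finally, the bipartite problem, which is open in degree one, has a complete asymptotic answer in all but boundedly many degrees.

\begin{theorem}\label{thm:bipartite}
Let $H$ be bipartite, and let $s$ be the least positive integer such that $H$ is a subgraph of $K_{s,t}$ for some $t$.
If $s\geq2$, then as $n\to\infty$,
$$
\ex_i(n,H)=(s-1+o(1))\,a_i(K_{1,n-1})\qquad\text{uniformly for }s<i\leq n/2.
$$
\end{theorem}

The condition $i>s$ cannot be weakened in general; see Remark~\ref{rem:range}.
Theorems~\ref{thm:ESS} and~\ref{thm:bipartite} give the asymptotic maximum of the total rational Betti number of $M(G)$ over $H$-free graphs, for every $H$ that is not a subgraph of a star.

The proof in~\cite{CYTuran} applies Zykov symmetrization to an upper bound for $a_i$ that is expressed through independent sets.
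We use an exact identity instead.
All basic invariants are linear functions of a single polynomial $p(G)$.
For each ordering of the vertices, we expand $p(K_n)-p(G)$ as a sum of positive terms.
The leading terms depend only on how many earlier vertices are nonadjacent to each vertex, and the remaining terms vanish for complete multipartite graphs.

Section~\ref{sec:poly} constructs $p(G)$ and the orders in which it is compared, and Section~\ref{sec:compare} proves the identity.
Sections~\ref{sec:turan}--\ref{sec:bipartite} contain the proofs of the four theorems, in the order stated.

\section{A common refinement of $\gamma$-vectors and $a$-numbers}\label{sec:poly}

Let $\alpha,\beta,z$ be indeterminates of degree one, and put
$$
x=\alpha+\beta,\qquad y=\alpha\beta,\qquad [m]=\frac{\alpha^m-\beta^m}{\alpha-\beta}.
$$
Thus $[0]=0$, $[1]=1$, and $[m+1]=x[m]-y[m-1]$ for $m\geq1$.

Let $G$ be a graph on a set $V$ of $n$ vertices.
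For $T\subseteq V$, let $\kappa(T)$ be the number of components of $G[T]$, and let $d=|T|-\kappa(T)$ be the dimension of $P(G[T])$.
Put
$$
h_G(T)=\sum_i h_i(G[T])\alpha^i\beta^{d-i}=\sum_i\gamma_i(G[T])x^{d-2i}y^i,
$$
with $h_G(\varnothing)=1$.
This polynomial is multiplicative over the components of $G[T]$.

We record set functions with commuting variables $w_v$, $v\in V$, subject to $w_v^2=0$.
Write $w^T=\prod_{v\in T}w_v$ and $w_U=\sum_{v\in U}w_v$, so that $e^{\lambda w_U}=\sum_{T\subseteq U}\lambda^{|T|}w^T$.
For $\lambda\in\{\alpha,\beta\}$, let
$$
\cH^G_\lambda=\sum_{T\subseteq V}\lambda^{\kappa(T)}h_G(T)w^T.
$$

\begin{lemma}\label{lem:recursion}
We have $e^{-\alpha w_V}\cH^G_\alpha=e^{-\beta w_V}\cH^G_\beta$.
\end{lemma}

\begin{proof}
Postnikov's recurrence~\cite[Theorem~7.11]{Postnikov} states that if $G[T]$ is nonempty and connected, then the $f$-polynomials satisfy $f_T(q)=\sum_{S\subsetneq T}q^{|T\setminus S|-1}f_S(q)$.
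In homogeneous form, it reads
\begin{equation}\label{eq:postnikov}
(\alpha-\beta)h_G(T)=\sum_{S\subsetneq T}(\alpha-\beta)^{|T\setminus S|}\beta^{\kappa(S)}h_G(S).
\end{equation}
Adding $\beta h_G(T)$ to both sides shows that $w^T$ has the same coefficient in $\cH^G_\alpha$ and in $e^{(\alpha-\beta)w_V}\cH^G_\beta$.
Both coefficients are multiplicative over components, so they agree for every $T$.
\end{proof}

\begin{definition}
Let $\Xi^G=\sum_T\xi_G(T)w^T$ be the common value in Lemma~\ref{lem:recursion}, and let
$$
p(G)=\sum_{T\subseteq V}\xi_G(T)z^{n-|T|}.
$$
Equivalently, $p(G)$ is the coefficient of $w^V$ in $e^{zw_V}\Xi^G$.
\end{definition}

Interchanging $\alpha$ and $\beta$ interchanges the two sides in Lemma~\ref{lem:recursion}.
Hence $\xi_G(T)\in\Z[x,y]$.
It is homogeneous of degree $|T|$, depends only on $G[T]$, and is multiplicative over components.
If $G$ has no edges, then $\Xi^G=1$ and $p(G)=z^n$.
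At $\beta=1$, the polynomial $\xi_G(V)$ is Stanley's local $h$-polynomial~\cite{StanleyLocal} of the nested subdivision of a simplex, which is discussed in~\cite{AthSurvey}.

If $G[S]$ is connected, the \emph{reconnected complement} $G/S$ is the graph on $V\setminus S$ in which two vertices are adjacent when they are adjacent in $G$ or both have a neighbor in $S$.
If $T\supsetneq S$ and $G[T]$ is connected, then $(G/S)[T\setminus S]$ is connected.

The next formula combines the truncation formula for $\gamma$-vectors~\cite{Volodin,BV} with the decomposition of $a$-numbers in~\cite{CYDecomp}.

\begin{proposition}\label{prop:edge}
Let $G'$ be obtained from $G$ by adding an edge $uv$.
Let $\cB$ be the family of sets $S$ such that $G'[S]$ is connected and $G[S]$ is not.
Then
\begin{equation}\label{eq:edgeH}
\cH^{G'}_\lambda=\cH^G_\lambda+y\sum_{S\in\cB}h_G(S)\,w^S\,\cH^{G'/S}_\lambda
\qquad(\lambda=\alpha,\beta).
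\end{equation}
The same identity holds with $\Xi$ in place of $\cH_\lambda$, and
\begin{equation}\label{eq:edgep}
p(G')=p(G)+y\sum_{S\in\cB}h_G(S)\,p(G'/S).
\end{equation}
\end{proposition}

\begin{proof}
Write the right side of~\eqref{eq:edgeH} as $\sum_TR_\lambda(T)w^T$.
Since $w^Se^{-\lambda w_V}=w^Se^{-\lambda w_{V\setminus S}}$, its product with $e^{-\lambda w_V}$ is
\begin{equation}\label{eq:edgeXi}
\Xi^G+y\sum_{S\in\cB}h_G(S)\,w^S\,\Xi^{G'/S},
\end{equation}
which does not depend on $\lambda$.

We claim that $R_\lambda(T)$ is multiplicative over the components of $G'[T]$.
This is clear unless one component, say $T_0$, contains $u$ and $v$.
In that case every $S\in\cB$ inside $T$ lies in $T_0$.
The other components of $G'[T]$ are also components of $G[T]$ and of $(G'/S)[T\setminus S]$, with the same edges, and the claim follows.

Suppose that $G'[T]$ is nonempty and connected.
If $T\notin\cB$, then the first term of~\eqref{eq:edgeH} contributes $\lambda h_G(T)$ to $R_\lambda(T)$.
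If $T\in\cB$, then $G[T]$ has two components, and the first term and the term $S=T$ together contribute $(\lambda^2+y)h_G(T)=\lambda xh_G(T)$.
Hence $R_\lambda(T)=\lambda h'(T)$, where
\begin{equation}\label{eq:hprime}
h'(T)=x^{\kappa(T)-1}h_G(T)+y\sum_{S\in\cB,\ S\subsetneq T}h_G(S)\,h_{G'/S}(T\setminus S)
\end{equation}
and $\kappa(T)$ is taken in $G$.
As~\eqref{eq:edgeXi} does not depend on $\lambda$, we have
$$
(\alpha-\beta)h'(T)=\sum_{S\subsetneq T}(\alpha-\beta)^{|T\setminus S|}R_\beta(S).
$$
Comparing this with~\eqref{eq:postnikov} for $G'$ and using induction on $|T|$, we get $h'(T)=h_{G'}(T)$.
This proves~\eqref{eq:edgeH} and identifies~\eqref{eq:edgeXi} with $\Xi^{G'}$.
Multiplying by $e^{zw_V}$ and taking the coefficient of $w^V$ gives~\eqref{eq:edgep}.
\end{proof}

The following consequence is due to Volodin~\cite{Volodin} for $h_G$ and to Athanasiadis~\cite{AthFlag,AthSurvey} for $\xi_G$.

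\begin{corollary}\label{cor:positive}
The polynomials $h_G(T)$, $\xi_G(T)$ and $p(G)$ have nonnegative coefficients in $x,y,z$.
Adding an edge does not decrease any coefficient of $p(G)$.
\end{corollary}

\begin{proof}
Use~\eqref{eq:hprime}, \eqref{eq:edgeXi} and~\eqref{eq:edgep}, with induction on the number of vertices and then on the number of edges.
\end{proof}

\begin{definition}
Let $\cC\subseteq\R[x,y,z]$ be the cone of nonnegative linear combinations of the polynomials $x^jy^kp(F)$, where $j,k\geq0$ and $F$ is a nonempty connected graph.
Write $g\preceq g'$ if $g'-g\in\cC$, and write $g\leq g'$ if $g'-g$ has nonnegative coefficients.
\end{definition}

By Corollary~\ref{cor:positive}, $g\preceq g'$ implies $g\leq g'$.
Both relations are preserved under multiplication by $h_G(T)$ and by $\xi_G(T)$.

\begin{proposition}\label{prop:functionals}
Each basic invariant $\Phi$ extends to a linear form on $\R[x,y,z]$, also denoted by $\Phi$, with the following properties.
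\begin{enumerate}
\item\label{fun1} If $G$ is nonempty and connected, then $\Phi(p(G))=\Phi(G)$.
\item\label{fun2} If $g\preceq g'$, then $\Phi(g)\leq\Phi(g')$.
\item\label{fun3} If $\Phi$ is strict for graphs on $n\geq3$ vertices and $F$ is a connected graph on $n-2$ vertices, then $\Phi(yp(F))>0$.
\end{enumerate}
The form $a_i(g)$ is the coefficient of $y^i$ in $g(0,y,1)$, and $a_i(p(G))=a_i(G)$ for every graph $G$.
\end{proposition}

\begin{proof}
We begin with the $a$-numbers.
Set $\alpha=1$ and $\beta=-1$, so that $x=0$ and $y=-1$.
Every polynomial in $x,y$ that is homogeneous of odd degree then vanishes.
Hence $\xi_G(T)=0$ if $G[T]$ has a component of odd order.
If $T\neq\varnothing$ and all components have even order, then each of them contributes a factor of odd degree to $h_G(T)$.
The identity $e^{\alpha w_V}\Xi^G=\cH^G_\alpha$ then gives $\sum_{S\subseteq T}\xi_G(S)=h_G(T)=0$.
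So $\xi_G(T)$ specializes to $\sa(G[T])$.
By Corollary~\ref{cor:positive}, it follows that
\begin{equation}\label{eq:xi-a}
\xi_G(T)|_{x=0}=
\begin{cases}a(G[T])\,y^{|T|/2}&\text{if $|T|$ is even},\\0&\text{if $|T|$ is odd}.\end{cases}
\end{equation}
This proves the last assertion, and gives~\eqref{fun1} and~\eqref{fun2} for $a_i$.

Next let
$$
Dg=\frac{g|_{z=\alpha}-g|_{z=\beta}}{\alpha-\beta},
$$
which is an $\R[x,y]$-linear map to $\R[x,y]$.
For nonempty connected $G$, we have $p(G)|_{z=\lambda}=\lambda h_G(V)$, and so $Dp(G)=h_G(V)$.
Thus $D$ maps $\cC$ to polynomials with nonnegative coefficients in $x,y$.
Define $\gamma_i(g)$, $h_i(g)$ and $f_i(g)$ as the coefficients of $q^i$ in $Dg$ under the substitutions
$$
(x,y)=(1,q),\qquad(\alpha,\beta)=(q,1),\qquad(\alpha,\beta)=(q+1,1),
$$
respectively.
These forms satisfy~\eqref{fun1} and~\eqref{fun2}.

The universal coefficient theorem gives $h_i(G)=a_i(G)+\theta_i(G)+\theta_{i-1}(G)$.
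We therefore define $\theta_i(g)$ by the identity of power series
$$
(1+q)\sum_i\theta_i(g)q^i=\sum_i\bigl(h_i(g)-a_i(g)\bigr)q^i,
$$
so that~\eqref{fun1} holds.
Let $g=x^jy^kp(F)$ be a generator of $\cC$.
Then $\sum_i\theta_i(g)q^i$ equals $q^k\sum_i\theta_i(F)q^i$ if $j=0$, and $q^k(1+q)^{j-1}\sum_ih_i(F)q^i$ if $j\geq1$.
This proves~\eqref{fun2} for $\theta_i$.

Finally, the forms $\gamma_i$, $h_i$, $f_i$ and $a_i$ take on $yp(F)$ the values
$$
\gamma_{i-1}(F),\qquad h_{i-1}(F),\qquad f_{i-1}(F)+f_i(F),\qquad a_{i-1}(F).
$$
The second and third are positive in the strict range, since $P(F)$ has dimension $n-3$.
The first and fourth are at least the corresponding values for the path on $n-2$ vertices~\cite{BV,CYDecomp}.
These are $\frac1i\binom{2i-2}{i-1}\binom{n-3}{2i-2}$ and $\binom{n-2}{i-1}-\binom{n-2}{i-2}$, and both are positive in the strict range.
\end{proof}

\section{Comparison with complete multipartite graphs}\label{sec:compare}

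We first express $p(G)$ through the disconnected induced subgraphs of $G$.
Consider the power series
$$
Q(w)=\frac{\alpha e^{\beta w}-\beta e^{\alpha w}}{\alpha-\beta},
$$
whose constant term is $1$.
Since $e^{\lambda w_V}\Xi^G=\cH^G_\lambda$, we have
\begin{equation}\label{eq:Q}
Q(w_V)\,\Xi^G=\frac{\alpha\cH^G_\beta-\beta\cH^G_\alpha}{\alpha-\beta}
=1-y\sum_{T\neq\varnothing}[\kappa(T)-1]\,h_G(T)w^T.
\end{equation}
Connected sets do not contribute to the last sum, so $\Xi^G=1/Q(w_V)$ when $G$ is complete.
Multiplying~\eqref{eq:Q} by $e^{zw_V}/Q(w_V)$ and taking the coefficient of $w^V$, we obtain
\begin{equation}\label{eq:deficit}
p(K_n)-p(G)=y\sum_{T\neq\varnothing}[\kappa(T)-1]\,h_G(T)\,p(K_{n-|T|}),
\end{equation}
where $p(K_0)=1$.

The coefficients $[m]$ are not positive in $x$ and $y$, so the terms of~\eqref{eq:deficit} have to be regrouped.
Let $\Kb_\ell$ be the edgeless graph on $\ell$ vertices, and let $\vee$ denote the join of graphs.
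As in~\cite{CYTuran}, put $S_{n,\ell}=\Kb_\ell\vee K_{n-\ell}$ for $0\leq\ell\leq n$.
This graph is nonempty and connected when $\ell<n$.
Define
\begin{align*}
\varphi_n(\ell)&=y\sum_{j=0}^{\ell}\binom\ell j[j]\,p(K_{n-1-j})&&(0\leq\ell\leq n-1),\\
\Delta_n(\ell)&=\varphi_n(\ell+1)-\varphi_n(\ell)&&(0\leq\ell\leq n-2).
\end{align*}
For $a$-numbers, the identities in the next lemma appear in~\cite[Section~4]{CYTuran}.

\begin{lemma}\label{lem:phi}
Let $n\geq2$.
\begin{enumerate}
\item\label{phi1} $\varphi_n(\ell)=p(S_{n,\ell})-p(S_{n,\ell+1})$ for $0\leq\ell\leq n-1$.
\item\label{phi2} $\Delta_n(\ell)=y\,p(S_{n-2,\ell})+x\,\varphi_{n-1}(\ell)$ for $0\leq\ell\leq n-2$.
\item\label{phi3} $0=\varphi_n(0)\preceq\varphi_n(1)\preceq\dots\preceq\varphi_n(n-2)\leq\varphi_n(n-1)$.
\item\label{phi4} $\bigl(1-\frac{\ell}{n-1}\bigr)p(K_n)\preceq p(S_{n,\ell})\preceq p(K_n)$ for $0\leq\ell\leq n-1$.
\end{enumerate}
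\end{lemma}

\begin{proof}
By~\eqref{eq:deficit},
$$
p(S_{n,\ell})=p(K_n)-y\sum_{j\geq1}\binom\ell j[j-1]\,p(K_{n-j}).
$$
Pascal's rule gives~\eqref{phi1}.
It also gives
$$
\Delta_n(\ell)=y\sum_{j\geq0}\binom\ell j[j+1]\,p(K_{n-2-j}).
$$
Substituting $[j+1]=x[j]-y[j-1]$ for $j\geq1$ proves~\eqref{phi2}.
Statement~\eqref{phi3} follows from~\eqref{phi2} by induction on $n$, because $S_{n-2,\ell}$ is nonempty and connected for $\ell\leq n-3$.

By~\eqref{phi1}, $p(K_n)-p(S_{n,\ell})=\sum_{j<\ell}\varphi_n(j)$.
The summands increase, so
$$
0\preceq\sum_{j<\ell}\varphi_n(j)\preceq\frac{\ell}{n-1}\sum_{j<n-1}\varphi_n(j)
=\frac{\ell}{n-1}\bigl(p(K_n)-p(S_{n,n-1})\bigr)\preceq\frac{\ell}{n-1}\,p(K_n).
$$
This is~\eqref{phi4}.
\end{proof}

The following theorem is our main tool.

\begin{theorem}\label{thm:compare}
Let $G$ be a graph on $\{1,\dots,n\}$, and let $\ell_k$ be the number of vertices $j<k$ that are not adjacent to $k$.
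Then
$$
p(G)\leq p(K_n)-\sum_{k=1}^n\varphi_n(\ell_k).
$$
If $G$ is connected, then $\leq$ may be replaced by $\preceq$.
If $G$ is complete multipartite, then equality holds.
\end{theorem}

\begin{proof}
For a nonempty set $C$ with $G[C]$ connected, let $U_C$ be the set of vertices that are smaller than $\max C$, lie outside $C$, and have no neighbor in $C$.
A set inducing a disconnected graph is uniquely of the form $C\cup T$ with $\varnothing\neq T\subseteq U_C$, where $C$ is the component of its largest vertex.
Since $\kappa(C\cup T)-1=\kappa(T)$ and $[0]=0$, formula~\eqref{eq:deficit} becomes
$$
p(K_n)-p(G)=y\sum_Ch_G(C)\sum_{T\subseteq U_C}[\kappa(T)]\,h_G(T)\,p(K_{n-|C|-|T|}).
$$
For any $U\subseteq V$, the identity $\cH^{G[U]}_\lambda=e^{\lambda w_U}\Xi^{G[U]}$ gives
$$
\sum_{T\subseteq U}[\kappa(T)]\,h_G(T)w^T
=\frac{\cH^{G[U]}_\alpha-\cH^{G[U]}_\beta}{\alpha-\beta}
=\Xi^{G[U]}\sum_{J\subseteq U}[\,|J|\,]\,w^J.
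$$
Substituting this with $U=U_C$, we arrive at
\begin{equation}\label{eq:main}
p(K_n)-p(G)=\sum_C\sum_{S\subseteq U_C}h_G(C)\,\xi_G(S)\,\varphi_{n+1-|C|-|S|}\bigl(|U_C|-|S|\bigr).
\end{equation}

The term with $C=\{k\}$ and $S=\varnothing$ is $\varphi_n(\ell_k)$.
Every term has nonnegative coefficients, by Corollary~\ref{cor:positive} and Lemma~\ref{lem:phi}\eqref{phi3}.
This proves the first assertion.

Suppose that $G$ is connected.
The term with $C=V$ vanishes.
Any other $C$ has a neighbor outside $C$, so $|U_C|\leq n-|C|-1$.
The corresponding factors $\varphi_m(\ell)$ in~\eqref{eq:main} then have $\ell\leq m-2$, and hence lie in $\cC$.

Suppose that $G$ is complete multipartite.
If $|C|\geq2$, then $C$ meets two parts, so $U_C=\varnothing$ and the term vanishes.
If $|C|=1$, then $U_C$ is independent, so $\xi_G(S)=0$ for $S\neq\varnothing$.
Only the terms $\varphi_n(\ell_k)$ remain.
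\end{proof}

\begin{example}
Let $G$ be the path with vertices $1,2,3,4$ in this order, so that $(\ell_1,\dots,\ell_4)=(0,0,1,2)$.
We have
\begin{gather*}
p(K_4)=z^4+6yz^2+4xyz+x^2y+5y^2,\\
\varphi_4(1)=yz^2+y^2,\qquad\varphi_4(2)=2yz^2+xyz+2y^2.
\end{gather*}
The only further nonzero term of~\eqref{eq:main} is $xyz$, which comes from $C=\{3,4\}$.
Hence $p(G)=z^4+3yz^2+2xyz+x^2y+2y^2$.
Setting $x=0$ gives the $a$-numbers $1,3,2$, and $Dp(G)=x^3+3xy$ gives the $\gamma$-vector of the three-dimensional associahedron.
\end{example}

\section{Proof of Theorem~\ref{thm:turan}}\label{sec:turan}

Given a graph $G$ on $n$ vertices, label a vertex of minimum degree by $n$, delete it, and continue in the same way.
Writing $G_k=G[\{1,\dots,k\}]$, we then have
\begin{equation}\label{eq:peel}
\ell_k=k-1-\delta(G_k).
\end{equation}
We use this labeling in the present section and the next.

Fix $r\geq2$ and put $\tau_k=\lfloor(k-1)/r\rfloor$.
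The residue classes modulo $r$ in $\{1,\dots,n\}$ are the parts of a copy of $T_r(n)$, in which the vertex $k$ has $\tau_k$ smaller non-neighbors.
Thus
\begin{equation}\label{eq:tau}
\delta(T_r(k))=k-1-\tau_k,\qquad\sum_{j\leq k}\tau_j=\binom k2-e(T_r(k)),
\end{equation}
and the equality case of Theorem~\ref{thm:compare} gives
\begin{equation}\label{eq:pT}
p(T_r(n))=p(K_n)-\sum_{k=1}^n\varphi_n(\tau_k).
\end{equation}
For connected $G$, it follows that
\begin{equation}\label{eq:gap}
p(T_r(n))-p(G)\succeq\sum_{k=1}^n\bigl(\varphi_n(\ell_k)-\varphi_n(\tau_k)\bigr).
\end{equation}
For arbitrary $G$, the same holds with $\geq$.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We may assume that $G\not\cong T_r(n)$, and then $n\geq3$.
Each $G_k$ is $K_{r+1}$-free, so Tur\'an's theorem gives $\delta(G_k)\leq(1-1/r)k$.
As degrees are integers, $\delta(G_k)\leq k-\lceil k/r\rceil$, which means that $\ell_k\geq\tau_k$.
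Moreover $e(G)<e(T_r(n))$ and $\sum_k\ell_k=\binom n2-e(G)$, so $\ell_k>\tau_k$ for some $k$.

Since $G$ is connected, all the $\ell_j$ are at most $n-2$.
In particular $\tau_k\leq n-3$.
By~\eqref{eq:gap} and Lemma~\ref{lem:phi},
\begin{equation}\label{eq:strict}
p(T_r(n))-p(G)\succeq\Delta_n(\tau_k)\succeq y\,p(S_{n-2,\tau_k}),
\end{equation}
where $S_{n-2,\tau_k}$ is nonempty and connected.
Both assertions now follow from Proposition~\ref{prop:functionals}.
\end{proof}

\begin{example}
Table~\ref{tab:six} lists the $\gamma$-numbers and the torsion of the four triangle-free graphs whose $a$-numbers are tabulated in~\cite{CYTuran}.
For the Tur\'an graph, \eqref{eq:deficit} gives $p(K_{3,3})=p(K_6)-6y\,p(K_4)-2xy\,p(K_3)$.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{lrrrrrr}
\toprule
$G$&$\gamma_1$&$\gamma_2$&$f_0$&$\theta_1$&$\theta_2$&$\theta_3$\\
\midrule
path&10&10&132&10&31&14\\
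cycle&20&30&252&19&66&24\\
$K_{1,5}$&26&43&326&26&85&30\\
$T_2(6)=K_{3,3}$&44&84&552&40&147&48\\
\bottomrule
\end{tabular}
\caption{Basic invariants of four graphs on six vertices}\label{tab:six}
\end{table}

\begin{remark}
The same argument applies to other classes.
Let $1\leq d<n$, and let $G$ be a connected $d$-degenerate graph on $n$ vertices.
Then $\ell_k\geq\max(0,k-1-d)$, and these lower bounds are the numbers $\ell_k$ of $S_{n,n-d}$.
Hence $S_{n,n-d}$ maximizes every basic invariant in this class.
For $d=1$, this recovers the upper bounds for trees in~\cite{BV,CYDecomp}.
\end{remark}

\section{Proof of Theorem~\ref{thm:ESS}}\label{sec:ESS}

For a general forbidden graph, some $\ell_k$ may be smaller than $\tau_k$.
To control the resulting loss, we show that the increments of $\varphi_n$ cannot decrease much.
In this section $n\geq48$, and we abbreviate $\varphi=\varphi_n$ and $\Delta=\Delta_n$.

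\begin{lemma}\label{lem:increments}
If $0\leq\ell\leq\ell'\leq3n/4$, then $\Delta(\ell)\preceq5\Delta(\ell')$.
Consequently, $\varphi(m)\preceq5m\,\Delta(\ell')$ for $0\leq m\leq\ell'\leq 3n/4$.
\end{lemma}

\begin{proof}
We have $1-\ell'/(n-3)\geq1/5$.
Lemma~\ref{lem:phi} therefore gives
$$
p(S_{n-2,\ell})\preceq p(K_{n-2})\preceq5p(S_{n-2,\ell'})
\quad\text{and}\quad
0\preceq\varphi_{n-1}(\ell)\preceq\varphi_{n-1}(\ell').
$$
The first assertion follows from Lemma~\ref{lem:phi}\eqref{phi2}, and the second follows by summing over $\ell<m$.
\end{proof}

\begin{lemma}\label{lem:large}
For $r\geq2$, we have $n\,\varphi(\lfloor n/2\rfloor)\preceq100\,p(T_r(n))$.
\end{lemma}

\begin{proof}
Put $m=\lfloor n/2\rfloor$ and $m'=\lfloor3n/4\rfloor$.
Since $m'-m\geq n/5$, Lemma~\ref{lem:increments} gives
$$
\varphi(m')-\varphi(m)=\sum_{\ell=m}^{m'-1}\Delta(\ell)\succeq\frac{m'-m}{5m}\,\varphi(m)\succeq\frac2{25}\,\varphi(m).
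$$
By Lemma~\ref{lem:phi}\eqref{phi1}, $p(K_n)-\sum_{\ell\leq n-2}\varphi(\ell)=p(S_{n,n-1})\succeq0$.
As $\varphi(\tau_1)=0$, formula~\eqref{eq:pT} yields
$$
p(T_r(n))\succeq\sum_{k=2}^n\bigl(\varphi(k-2)-\varphi(\tau_k)\bigr).
$$
For $k\geq2$ we have $\tau_k\leq\min(k-2,m)$, so every summand lies in $\cC$.
At least $n/5$ of the indices satisfy $k-2\geq m'$, and each of these contributes at least $\varphi(m')-\varphi(m)$.
Hence $p(T_r(n))\succeq\frac{2n}{125}\varphi(m)$.
\end{proof}

We shall use the following consequence of a theorem of Erd\H{o}s and Simonovits~\cite{ErdosSimonovits}.
If $\chi(H)=r+1\geq3$ and $H$ has a critical edge, then there is $k_0$ such that every $H$-free graph on $k\geq k_0$ vertices with minimum degree at least $\delta(T_r(k))$ is $r$-colorable.
Their theorem gives this conclusion already for minimum degree above $\bigl(\frac{3r-4}{3r-1}+o(1)\bigr)k$.

\begin{proof}[Proof of Theorem~\ref{thm:ESS}]
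We give the proof for connected $G$, using the order $\preceq$.
For arbitrary $G$, the same argument applies with $\leq$, and this suffices for the $a$-numbers by the last assertion of Proposition~\ref{prop:functionals}.

\eqref{ESS1}
Fix $0<\eta<1/(2r)$ and put $b=\lceil\eta n\rceil+1$.
If $n$ is large in terms of $H$ and $\eta$, then the Erd\H{o}s--Stone theorem gives $\delta(G_k)\leq(1-1/r)k+\eta n$ for all $k\leq n$.
By~\eqref{eq:peel}, for $k>rb$ we have
$$
\ell_k\geq\tau_k-b=\tau_{k-rb}.
$$
Hence $\sum_k\varphi(\ell_k)\succeq\sum_{k\leq n-rb}\varphi(\tau_k)$.
From~\eqref{eq:gap} and Lemma~\ref{lem:large},
$$
p(G)-p(T_r(n))\preceq\sum_{k>n-rb}\varphi(\tau_k)\preceq rb\,\varphi(\lfloor n/2\rfloor)\preceq\frac{100rb}{n}\,p(T_r(n)).
$$
The last coefficient is at most $\varepsilon$ when $\eta$ is small and $n$ is large.
Proposition~\ref{prop:functionals} completes the proof.

\eqref{ESS2}
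Let $k_0$ be as above, let $n>rk_0+5k_0^2$, and assume that $G\not\cong T_r(n)$.
It suffices to prove~\eqref{eq:strict} for some $k$; note that $\tau_k\leq n-3$ for every $k$.
If $G_k$ is $r$-colorable, then $\ell_k\geq\tau_k$, as in the proof of Theorem~\ref{thm:turan}.
If it is not and $k\geq k_0$, then $\ell_k>\tau_k$ by~\eqref{eq:peel} and~\eqref{eq:tau}.

Suppose first that $G_{k_0}$ is $r$-colorable.
Then $\ell_k\geq\tau_k$ for all $k$.
One of these inequalities is strict, because either $G$ is $r$-colorable and $e(G)<e(T_r(n))$, or $\ell_n>\tau_n$.
So~\eqref{eq:strict} follows from~\eqref{eq:gap}.

Suppose next that $G_{k_0}$ is not $r$-colorable.
Then $\ell_k>\tau_k$ for all $k\geq k_0$, and~\eqref{eq:gap} gives
$$
p(T_r(n))-p(G)\succeq\sum_{k=k_0}^n\Delta(\tau_k)-k_0\,\varphi(k_0).
$$
For $k>rk_0$ we have $k_0\leq\tau_k\leq n/2$, so $\varphi(k_0)\preceq5k_0\Delta(\tau_k)$ by Lemma~\ref{lem:increments}.
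The $5k_0^2$ summands with $rk_0<k\leq rk_0+5k_0^2$ therefore absorb the negative term.
The summand with $k=n$ is left over, which proves~\eqref{eq:strict}.
\end{proof}

\begin{example}\label{ex:vertices}
Let $n_1,\dots,n_r$ be the part sizes of $T_r(n)$, where $r\geq2$.
Applying the form $f_0$ to~\eqref{eq:deficit}, and using $f_0(K_m)=m!$, we get
$$
\frac{f_0(T_r(n))}{n!}=1-\sum_{k=1}^r\sum_{j\geq2}(j-1)\binom{n_k}{j}\frac{(n-j)!}{n!}.
$$
By dominated convergence, this tends to
$$
1-r\sum_{j\geq2}\frac{j-1}{j!\,r^j}=(r-1)(e^{1/r}-1).
$$
By Theorem~\ref{thm:ESS}, this is the limit of the largest value of $f_0(G)/n!$ over connected $H$-free graphs whenever $\chi(H)=r+1$.
\end{example}

\section{Proof of Theorem~\ref{thm:error}}\label{sec:error}

Let $E_m$ be the Euler zigzag numbers, with exponential generating function $\sec+\tan$.
For $1\leq i\leq n/2$, it is shown in~\cite{ChoiPark} that
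$$
a_i(K_n)=E_{2i}\binom n{2i}\quad\text{and}\quad a_i(K_{1,n-1})=E_{2i-1}\binom{n-1}{2i-1}.
$$
The numbers $c_m=(\pi/2)^mE_m/m!$ satisfy $1\leq c_m\leq2$, by the classical formula $c_m=\frac4\pi\sum_{k\geq0}(-1)^{k(m+1)}(2k+1)^{-m-1}$; see~\cite{StanleyAlt}.
Hence
\begin{equation}\label{eq:ratio}
\frac{a_{i-1}(K_{n-2})}{a_i(K_n)}=\Theta(n^{-2})
\quad\text{and}\quad
\frac{a_i(K_{1,n-1})}{a_i(K_n)}=\Theta(n^{-1}),
\end{equation}
with absolute implied constants.

Fix $1\leq i\leq n/2$ and put $\psi(\ell)=a_i(\varphi_n(\ell))$.
The form $a_i$ vanishes on multiples of $x$, so Lemma~\ref{lem:phi}\eqref{phi2} gives
\begin{equation}\label{eq:psi}
\psi(\ell+1)-\psi(\ell)=a_{i-1}(S_{n-2,\ell}).
\end{equation}
These increments are nonnegative and nonincreasing by Corollary~\ref{cor:positive}, and the first is $a_{i-1}(K_{n-2})$.
The concavity of $\psi$ turns edge counts into bounds for all $a$-numbers.

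\begin{proposition}\label{prop:transfer}
For every graph $G$ on $n$ vertices, every $r\geq2$ and every $1\leq i\leq n/2$,
$$
a_i(G)-a_i(T_r(n))\leq a_{i-1}(K_{n-2})\max_{Y\subseteq V(G)}\bigl(e(G[Y])-e(T_r(|Y|))\bigr).
$$
\end{proposition}

\begin{proof}
Denote the maximum by $\mu$, and label the vertices by $1,\dots,n$ in any way.
Let $\sigma_\ell$ be the increment in~\eqref{eq:psi} for $\ell\leq n-2$, and put $\sigma_{n-1}=0$.
The numbers $\omega_b=\sigma_{b-1}-\sigma_b$ are nonnegative, and
$$
\psi(\ell)=\sum_{b=1}^{n-1}\omega_b\min(\ell,b),\qquad\sum_{b=1}^{n-1}\omega_b=a_{i-1}(K_{n-2}).
$$
Fix $b$, let $Y=\{k:\ell_k<b\}$, and put $m=|Y|$.
Each nonadjacent pair in $Y$ is counted by $\ell_k$ at its larger vertex $k$.
By~\eqref{eq:tau},
$$
\sum_{k\in Y}\ell_k\geq\binom m2-e(G[Y])\geq\sum_{k\leq m}\tau_k-\mu.
$$
Adding $b(n-m)$ to both sides gives $\sum_k\min(\ell_k,b)\geq\sum_k\min(\tau_k,b)-\mu$.
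Multiplying by $\omega_b$ and summing over $b$, we obtain
$$
\sum_k\psi(\ell_k)\geq\sum_k\psi(\tau_k)-\mu\,a_{i-1}(K_{n-2}).
$$
The result follows from Theorem~\ref{thm:compare} and~\eqref{eq:pT}.
\end{proof}

Let $\chi(H)=r+1\geq3$.
Let $\cM$ be the family of graphs obtained from $H$ by deleting $r-1$ classes of a proper $(r+1)$-coloring and then discarding isolated vertices.
Let $\biex(n,H)$ be the largest number of edges in a graph on $n$ vertices containing no member of $\cM$.
It is nondecreasing in $n$.
Allen~\cite{Allen} proved that, for fixed $\varepsilon>0$ and large $k$, every $H$-free graph on $k$ vertices with minimum degree above $\bigl(\frac{3r-4}{3r-1}+\varepsilon\bigr)k$ can be made $r$-colorable by deleting $O(\biex(k,H))$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
If $H$ has a critical edge, then all three expressions vanish for large $n$ by Theorem~\ref{thm:ESS}\eqref{ESS2}.
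Assume that it has none.
Then every member of $\cM$ has at least two edges, so $\biex(n,H)\geq1$ for $n\geq2$.
We show that
\begin{equation}\label{eq:biex}
\ex_i(n,H)-a_i(T_r(n))=\Theta\bigl(\biex(n,H)\,a_{i-1}(K_{n-2})\bigr),
\end{equation}
with implied constants depending only on $H$.
The theorem follows by comparing~\eqref{eq:biex} with its case $i=1$ and using~\eqref{eq:ratio}.

For the upper bound, define the surplus of a graph $F$ on $k$ vertices to be $e(F)-e(T_r(k))$.
Deleting a vertex of degree less than $\delta(T_r(k))$ does not decrease the surplus.
Starting from an $H$-free graph on at most $n$ vertices and deleting such vertices repeatedly, we reach either a graph of bounded order or a graph to which Allen's theorem applies.
So the original surplus is $O(\biex(n,H))$, and Proposition~\ref{prop:transfer} gives the upper bound.

For the lower bound, let $m=\lceil n/r\rceil$.
Averaging over $m$-subsets shows that $\biex(m,H)=\Omega(\biex(n,H))$.
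Hence there is a bipartite graph $F$ on $m$ vertices that contains no member of $\cM$ and has $\Omega(\biex(n,H))$ edges.
Insert $F$ into a largest part of $T_r(n)$.
The resulting graph is $H$-free, since a copy of $H$ would inherit a proper $(r+1)$-coloring with two classes inside $F$.

Add the edges of $F$ one at a time.
When an edge $uv$ is added to produce a graph $G'$, the term $S=\{u,v\}$ of~\eqref{eq:edgep} shows that $a_i$ increases by at least $a_{i-1}(G'/\{u,v\})$.
Every vertex outside the chosen part is adjacent to $u$, so $G'/\{u,v\}$ contains $S_{n-2,m-2}$ as a spanning subgraph.
Since $m-2\leq(n-3)/2$, Lemma~\ref{lem:phi}\eqref{phi4} shows that the increase is at least $\frac12a_{i-1}(K_{n-2})$.
This proves~\eqref{eq:biex}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bipartite}}\label{sec:bipartite}

For a graph $G$ on $n$ vertices and $0\leq i\leq n/2$, put
$$
\rho_i(G)=\Bigl(\frac\pi2\Bigr)^{2i}\frac{(n-2i)!}{n!}\,a_i(G).
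$$
For $i\geq1$ we have $\rho_i(K_{1,n-1})=\pi c_{2i-1}/(2n)$, and hence
\begin{equation}\label{eq:rho-star}
\frac1n\leq\rho_i(K_{1,n-1})\leq\frac\pi n.
\end{equation}
We begin with the graphs that turn out to be asymptotically extremal.

\begin{lemma}\label{lem:split}
For $1\leq i\leq n/2$ and $0\leq b\leq n$, we have
$$
a_i(S_{n,n-b})\leq b\,a_i(K_{1,n-1})
\quad\text{and}\quad
a_i(K_{b,n-b})\geq b\,a_i(K_{1,n-1})-b^2a_{i-1}(K_{n-2}).
$$
\end{lemma}

\begin{proof}
Since $a_i(S_{n,n})=0$, Lemma~\ref{lem:phi}\eqref{phi1} gives $a_i(S_{n,n-b})=\sum_{\ell=n-b}^{n-1}\psi(\ell)$.
In particular $\psi(n-1)=a_i(K_{1,n-1})$.
The equality case of Theorem~\ref{thm:compare} gives $a_i(K_{b,n-b})=a_i(S_{n,n-b})-\sum_{\ell<b}\psi(\ell)$.
Both inequalities follow, because $\psi(0)=0$ and the increments of $\psi$ lie between $0$ and $a_{i-1}(K_{n-2})$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $F$ be a graph on $n-b$ vertices.
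Then
$$
a_i(K_b\vee F)=\sum_ja_j(F)\,a_{i-j}(S_{n-2j,\,n-2j-b}),
$$
where the sum is over $0\leq j\leq i$ with $2j\leq n-b$.
\end{lemma}

\begin{proof}
Put $G=K_b\vee F$, $V=V(G)$ and $U=V(F)$.
Every set inducing a disconnected subgraph of $G$ lies in $U$.
By~\eqref{eq:Q}, $Q(w_V)\Xi^G=Q(w_U)\Xi^F$.
Therefore
$$
e^{zw_V}\Xi^G=\Xi^F\cdot e^{zw_V}Q(w_U)/Q(w_V).
$$
For $S\subseteq U$, the coefficient of $w^{V\setminus S}$ in the last factor is $p(S_{n-|S|,\,n-|S|-b})$, as is seen by applying the same identity to the edgeless graph on $U\setminus S$.
Hence
$$
p(G)=\sum_{S\subseteq U}\xi_F(S)\,p(S_{n-|S|,\,n-|S|-b}).
$$
Now set $x=0$ and use~\eqref{eq:xi-a}.
\end{proof}

The next lemma carries estimates from low degrees to high degrees.

\begin{lemma}\label{lem:submult}
If $1\leq k\leq j\leq n/2$, then $\rho_j(G)\leq2\rho_k(G)$.
\end{lemma}

\begin{proof}
We show that every graph $F$ on $2j$ vertices satisfies
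\begin{equation}\label{eq:submult}
a(F)\leq E_{2j-2k}\,a_k(F).
\end{equation}
Summing over the induced subgraphs of $G$ on $2j$ vertices then gives
$$
a_j(G)\leq E_{2j-2k}\binom{n-2k}{2j-2k}a_k(G),
$$
which says that $\rho_j(G)\leq c_{2j-2k}\,\rho_k(G)$.

We may assume that $k<j$ and that all components of $F$ have even order.
Let $\cE(F)$ be the poset of the subsets of $V(F)$ that induce graphs with all components of even order.
For $A\subsetneq B$ in $\cE(F)$, consider the rational vector space spanned by the chains from $A$ to $B$ in which each step adds two vertices.
Let $Z(A,B)$ be the subspace annihilated, for each intermediate size, by the map that deletes the member of that size.
This is the top reduced homology of the open interval $(A,B)$.
By~\cite{ChoiPark} (see also~\cite[Section~2]{CYTuran}), we have $\dim Z(\varnothing,B)=a(F[B])$.

Split an element of $Z(\varnothing,V(F))$ according to the member $S$ of size $2k$ in each chain.
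The part belonging to $S$ is annihilated by all deletions of sizes other than $2k$, so it lies in $Z(\varnothing,S)\otimes Z(S,V(F))$.
The map $T\mapsto T\setminus S$ embeds the interval $[S,V(F)]$ in $\cE(K_{2j-2k})$, and hence $\dim Z(S,V(F))\leq a(K_{2j-2k})=E_{2j-2k}$.
Summing over $S$ proves~\eqref{eq:submult}.
\end{proof}

From now on, fix $s\geq2$ and $t\geq s$, and let $G$ be a $K_{s,t}$-free graph on $n$ vertices.
All estimates are uniform in $G$.
Put
$$
d_v=\frac{\deg v}{n-1}\quad\text{and}\quad m=\bigl\lceil\sqrt{\log n}\,\bigr\rceil.
$$
Any $s$ vertices have fewer than $t$ common neighbors, so $\sum_v\binom{\deg v}s\leq(t-1)\binom ns$, as in~\cite{KST}.
Hence there is a constant $L=L(s,t)\geq1$ with $\sum_vd_v^s\leq L$.
By H\"older's inequality when $k<s$, and by $d_v\leq1$ when $k\geq s$,
\begin{equation}\label{eq:moments}
\sum_v(\deg v)^k\leq L\,n^{k+1-\min(1,k/s)}\qquad(k\geq1).
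\end{equation}
In low degrees, the problem reduces to a sum of powers of degrees, of the kind studied by Caro and Yuster~\cite{CaroYuster}.

\begin{lemma}\label{lem:low}
Uniformly for $s<i\leq m$,
$$
\rho_i(G)\leq\rho_i(K_{1,n-1})\sum_vd_v^{2i-1}+n^{-1-1/s+o(1)}.
$$
\end{lemma}

\begin{proof}
The induced stars on $2i$ vertices contribute to $a_i(G)$ at most
$$
E_{2i-1}\sum_v\binom{\deg v}{2i-1}\leq a_i(K_{1,n-1})\sum_vd_v^{2i-1}.
$$
Let $Y$ be any other set of $2i$ vertices with $a(G[Y])\neq0$.
Then $G[Y]$ has no isolated vertex, so a minimal edge cover gives a spanning forest of stars, each having an edge.
We may assume that there are at least two stars.
Indeed, if there is only one, then two of its leaves are adjacent, and we split off that edge.

Let the stars have $k_1,\dots,k_l$ edges.
Then $2\leq l\leq i$ and $\sum_jk_j=2i-l\geq i>s$.
It follows that
$$
\sum_{j=1}^l\min(1,k_j/s)\geq1+\frac1s,
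$$
whether or not some $k_j$ is at least $s$.
By~\eqref{eq:moments}, $G$ contains at most $L^in^{2i-1-1/s}$ forests of this shape.
There are at most $4^i$ shapes, and $a(G[Y])\leq E_{2i}\leq(2i)!$.
For $i\leq m$, both $(\pi/2)^{2i}(4L)^i(2i)!$ and $n^{2i}(n-2i)!/n!$ are $n^{o(1)}$.
So these sets contribute at most $n^{-1-1/s+o(1)}$ to $\rho_i(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
By the minimality of $s$, the graph $K_{s-1,n-s+1}$ is $H$-free.
Lemma~\ref{lem:split} and~\eqref{eq:ratio} give the lower bound.

For the upper bound, choose $t\geq s$ with $H\subseteq K_{s,t}$, and let $G$ be $H$-free, hence $K_{s,t}$-free.
Fix $0<\eta<1$ and let $W=\{v:d_v\geq\eta\}$, so that $|W|\leq L\eta^{-s}$.
At most $(t-1)\binom{|W|}s$ vertices have $s$ or more neighbors in $W$.
Therefore
\begin{equation}\label{eq:hubs}
\sum_{v\in W}d_v\leq s-1+o(1)
\quad\text{and}\quad
\sum_{v\notin W}d_v^k\leq L\eta^{k-s}\quad(k\geq s).
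\end{equation}
Since $\eta$ is arbitrary, $\sum_vd_v^{s+1}\leq s-1+o(1)$.
Together with Lemma~\ref{lem:low} and~\eqref{eq:rho-star}, this proves the upper bound for $s<i\leq m$.

Now let $m<i\leq n/2$, and take $\eta=1-1/(2s)$.
As $s\eta=s-1/2$, the first estimate in~\eqref{eq:hubs} shows that $b=|W|$ is at most $s-1$ for large $n$.
Let $G_0$ be obtained from $G$ by deleting all edges that meet $W$, keeping all $n$ vertices.
Applying Lemma~\ref{lem:low} to $G_0$ and using~\eqref{eq:hubs}, we get
$$
\rho_m(G_0)\leq\frac{\pi L}{n}\,\eta^{2m-1-s}+n^{-1-1/s+o(1)}=o\Bigl(\frac1{n\log n}\Bigr).
$$
Also $\rho_1(G_0)=O(n^{-1/s})$ by~\eqref{eq:moments}.
By Lemma~\ref{lem:submult}, uniformly in $j$,
\begin{equation}\label{eq:rho-small}
\rho_j(G_0)=
\begin{cases}
O(n^{-1/s})&\text{if }1\leq j<m,\\
o\bigl(1/(n\log n)\bigr)&\text{if }m\leq j\leq n/2.
\end{cases}
\end{equation}

Let $F=G[V(G)\setminus W]$.
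Then $a_j(F)=a_j(G_0)$, and $G$ is a spanning subgraph of $K_b\vee F$.
We bound $a_i(G)$ by the sum in Lemma~\ref{lem:join}, and apply the first inequality of Lemma~\ref{lem:split} to the terms with $j<i$.
After normalizing and using~\eqref{eq:rho-star}, this gives
$$
\rho_i(G)\leq b\,\rho_i(K_{1,n-1})+\sum_{j=1}^{i-1}\frac{\pi b}{n-2j}\,\rho_j(G_0)+\rho_i(G_0).
$$
By~\eqref{eq:rho-small}, the terms with $1\leq j<m$ contribute $O(mn^{-1-1/s})=o(1/n)$.
The terms with $j\geq m$ also contribute $o(1/n)$, because $\sum_{j<i}1/(n-2j)=O(\log n)$.
Hence $\rho_i(G)\leq(s-1)\rho_i(K_{1,n-1})+o(1/n)$, and~\eqref{eq:rho-star} finishes the proof.
\end{proof}

\begin{remark}\label{rem:range}
The conclusion can fail for $i=s$.
F\"uredi~\cite{Furedi} constructed $K_{2,t}$-free graphs with $(\frac12+o(1))\sqrt{t-1}\,n^{3/2}$ edges.
A set of four vertices contains at most three pairs of disjoint edges, and it contributes at least $1$ to $a_2$ if it contains one such pair.
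Hence $\ex_2(n,K_{2,t})\geq(t-1+o(1))n^3/24$.
For $t\geq10$, this exceeds $a_2(K_{1,n-1})=(1+o(1))n^3/3$ by a constant factor.
We have not determined the asymptotics for $i\leq s$, where the case $i=1$ is the classical bipartite Tur\'an problem.
Nor do we treat the face numbers when $H$ is bipartite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aisbett} N.~Aisbett, \emph{Inequalities between gamma-polynomials of graph-associahedra}, Electron. J. Combin. \textbf{19} (2012), no.~2, P36.

\bibitem{Allen} P.~Allen, \emph{Dense $H$-free graphs are almost $(\chi(H)-1)$-partite}, Electron. J. Combin. \textbf{17} (2010), R21.

\bibitem{AthFlag} C.~A. Athanasiadis, \emph{Flag subdivisions and $\gamma$-vectors}, Pacific J. Math. \textbf{259} (2012), 257--278.

\bibitem{AthSurvey} C.~A. Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. \textbf{77} (2018), B77i.

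\bibitem{BV} V.~M. Buchstaber and V.~D. Volodin, \emph{Upper and lower bound theorems for graph-associahedra}, arXiv:1005.1631.

\bibitem{CaiChoi} L.~Cai and S.~Choi, \emph{Integral cohomology groups of real toric manifolds and small covers}, Mosc. Math. J. \textbf{21} (2021), 467--492.

\bibitem{CaroYuster} Y.~Caro and R.~Yuster, \emph{A Tur\'an type problem concerning the powers of the degrees of a graph}, Electron. J. Combin. \textbf{7} (2000), R47.

\bibitem{CarrDevadoss} M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{ChoiPark} S.~Choi and H.~Park, \emph{A new graph invariant arises in toric topology}, J. Math. Soc. Japan \textbf{67} (2015), 699--720.

\bibitem{CYDecomp} S.~Choi and Y.~Yoon, \emph{A decomposition of graph $a$-numbers}, arXiv:2508.06855.

\bibitem{CYTuran} S.~Choi and Y.~Yoon, \emph{The graph $a$-Tur\'an theorem}, arXiv:2611.16262.

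\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Dossou} A.~A.~V. Dossou-Olory, \emph{On the maximum number of connected induced subgraphs of a graph}, arXiv:2303.01964.

\bibitem{ErdosSimonovits} P.~Erd\H{o}s and M.~Simonovits, \emph{On a valence problem in extremal graph theory}, Discrete Math. \textbf{5} (1973), 323--334.

\bibitem{ErdosStone} P.~Erd\H{o}s and A.~H. Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{Furedi} Z.~F\"uredi, \emph{New asymptotics for bipartite Tur\'an numbers}, J. Combin. Theory Ser. A \textbf{75} (1996), 141--144.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{ParkPark} B.~Park and S.~Park, \emph{Cohomology of a real toric variety and shellability of posets arising from a graph}, Proc. Edinb. Math. Soc. \textbf{66} (2023).

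\bibitem{Postnikov} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{PRW} A.~Postnikov, V.~Reiner and L.~Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

\bibitem{Simonovits} M.~Simonovits, \emph{A method for solving extremal problems in graph theory, stability problems}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 279--319.

\bibitem{StanleyLocal} R.~P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem{StanleyAlt} R.~P. Stanley, \emph{A survey of alternating permutations}, Contemp. Math. \textbf{531} (2010), 165--196.

\bibitem{Turan} P.~Tur\'an, \emph{Eine Extremalaufgabe aus der Graphentheorie}, Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{Volodin} V.~D. Volodin, \emph{Cubical realizations of flag nestohedra and proof of Gal's conjecture for them}, Russian Math. Surveys \textbf{65} (2010), 188--190.

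\end{thebibliography}

\end{document}
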